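\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\str}{\mathop{\rm str}}
\newcommand{\sla}[1]{/\!\!\!#1}
\begin{document}

\begin{center}
{\Large\bf Knowledge storing for any number of legs:\\[1mm]
one-loop Standard Model amplitudes in $O(n^24^n)$ operations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The {\tt CalcPHEP} project of Bardin et al.~\cite{calcphep} set out to compute one-loop
amplitudes of the Standard Model (SM) automatically by {\em knowledge storing}: objects found
for a simple process are kept and used again in a more complicated one. This was carried out
there for $1\to2$ decays and neutral current $2f\to2f$ processes, while $2\to3$ and $2\to4$
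were left to later phases. In this paper we give a set of building blocks for which the
principle works with any number $n$ of legs. The whole amplitude then costs only a squared
logarithm more than the number of its box integrals.

\subsection{The result}

\begin{theorem}\label{main}
Take $n\ge4$ external particles with given helicities and colours, at a regular phase-space
point. The renormalized one-loop SM amplitude in $d=4-\varepsilon$ dimensions, with its
infrared poles and rational terms, can be computed through order $\varepsilon^0$ with
\[
O(n^2\,4^n)
\]
arithmetic operations and square roots, and $O(4^n)$ evaluations of the scalar functions
$A_0,B_0,C_0,D_0$. For a colour-ordered $n$-gluon amplitude the two bounds are
$O(n^4\log^2n)$ and $O(n^4)$.
\end{theorem}

Regular points are defined in Section~\ref{regular}; almost all points are regular. Operations
are exact, over $\C$. A few auxiliary vectors and sample points must avoid finitely many proper
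algebraic subsets. We call such choices {\em generic}; a random choice is generic with
probability one.

The base 4 cannot be lowered by any method that returns the coefficients of the scalar
functions. We prove in Section~\ref{lower} that an SM amplitude can contain about $4^n/8$ boxes
with non-zero coefficients.

\subsection{Some history}

The construction has two {\bf origins}.

\noindent{\bf 1.} The first is the automation of one-loop calculations.\\
{\bf 1979 -- 2006:} scalar functions and tensor reduction~\cite{PV,DD}; recursion for tree
currents~\cite{BG}; {\tt CalcPHEP} and its successor {\tt SANC}~\cite{calcphep,sanc}.\\
{\bf 2004 -- 2012:} box coefficients from quadruple cuts~\cite{BCF}; reduction of the
integrand~\cite{OPP,GKM}; extraction of coefficients from expansions at large loop momentum,
which needs no pentagons~\cite{Forde,Laurent}.\\
{\bf 2008 -- 2012:} algorithms for arbitrary $n$, of polynomial cost for ordered
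amplitudes~\cite{GZ,NGluon} and of exponential cost for colour-dressed ones~\cite{GKW}.\\
{\bf 2009 -- 2019:} recursive construction of loop numerators, leading to {\tt OpenLoops} and
{\tt Recola}~\cite{openloops}.\\
{\bf 2026:} a reduction of the permanent to colour-dressed tree amplitudes~\cite{Zhang}, which
indicates that polynomial cost is not to be expected without ordering.

\noindent{\bf 2.} The second is the reconstruction of a rational function from its poles.
Trees were rebuilt in this way in Ref.~\cite{BCFW}, and certain integral coefficients in
Ref.~\cite{BBDI}. The poles of a triple cut are known to be quadruple
cuts~\cite{Forde,BlackHat}. A sum of $N$ simple poles can be evaluated at $N$ points in
$O(N\log^2N)$ operations~\cite{fast}.

We use all these ideas, and Lemma~\ref{reduction} below is a version of the known integrand
reduction. What is new, to our knowledge, is that the trees on {\em all} cuts of one amplitude
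obey a closed recursion. The residues needed on one cut are products of smaller trees that have
already been stored on other cuts. The bounds of Theorem~\ref{main} follow from this.

\section{Many-leg amplitudes and their cost}

There are of order $4^n$ boxes in a full amplitude and of order $n^4$ in an ordered one.
Methods that go through the tensor integrals of all diagrams meet factorially many of them,
or exponentially many in the ordered case. Unitarity methods visit only boxes and pentagons
and lower cuts, but they compute the trees at the corners again for each cut. The cache of
Ref.~\cite{cache} shares trees between different helicities and orderings; it gives no gain
within one ordered helicity amplitude.

\begin{center}
\begin{tabular}{lll}
\hline
 & full amplitude & ordered\\
\hline
published unitarity algorithms & $(5f)^n$~\cite{GKW} & $n^9$~\cite{GZ}, $n^8$~\cite{NGluon}\\
no pentagons, corners by recursion & $6^n$ & $n^6$\\
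the same with fast subset convolution & $5^n\,{\rm poly}(n)$ & \\
{\bf this paper} & $n^2\,4^n$ & $n^4\log^2n$\\
number of boxes & $4^n$ & $n^4$\\
\hline
\end{tabular}
\end{center}

Here $1<f\le4$ in the estimate of Ref.~\cite{GKW}, and $n^8$ stands for $n^5$ pentagons times
$n^3$ operations per tree. The second and third rows are our own count of what known
ingredients can give. A corner with $s$ legs costs $3^s$ by recursion ($s^2$ if ordered), or
$2^s{\rm poly}(s)$ by subset convolution~\cite{subset}. The sum of $b^s$ over all boxes is of
order $(3+b)^n$.

A corner has about $2^s$ different propagators. Hence a method that runs through them
separately for each box cannot get below $5^n$, or $n^5$ in the ordered case. To do better one
must share work between cuts.

\section{Notions and notation}

\subsection{Fields, propagators and vertices}

We use the Pauli metric, as in Ref.~\cite{calcphep}, and the 't~Hooft--Feynman gauge. All
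fields, including ghosts, form one multiplet. Its number of components (Lorentz, Dirac, colour
and flavour) does not depend on $n$, so a matrix product costs $O(1)$. Let $m_a$ be the
distinct masses and $\Pi_a$ the projectors on fields of mass $m_a$.

External momenta are incoming and four-dimensional. The loop momentum has a four-dimensional
part $q$, and $\mu^2$ is the square of the remaining part. The propagator is
\[
N(q)\sum_a\frac{\Pi_a}{D_a(q)},\qquad D_a(q)=q^2+\mu^2+m_a^2 ,
\]
where $N(q)$ is $-i\sla q+m$ on fermions and constant on the other fields.

We take numerators in four dimensions. The part $R_2$ that this omits is a sum of tree diagrams
with one special vertex of at most four legs~\cite{R2}. The ultraviolet counterterms have the
same form.

For a set $Y$ of legs, let $P_Y$ be their total momentum and $J_Y$ their tree
current~\cite{BG}. We put $J_Y=0$ for $|Y|\ge n-1$. This removes exactly the tadpole diagrams
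and the self-energies on external legs, which renormalization accounts for. Let $V_X(q)$ be the
sum of vertices with two open loop lines, the first of momentum $q$, contracted with $J_X$ or
with $J_YJ_{X\setminus Y}$. Put
\[
M_X(q)=N(q)V_X(q).
\]
Every vertex has degree at most one in $q$, and vertices with fermions are constant. Hence
{\em $M_X$ is an affine function of $q$}. This is the only property of the Feynman rules that
we need. External fermion wave functions are taken to anticommute, so that products carry the
sign of the permutation of legs.

\subsection{Rings, corners and cuts}

\begin{definition}
A ring with $k$ lines is a sequence $c=(a_1,X_1;\dots;a_k,X_k)$, taken up to cyclic rotation.
The corners $X_j$ are non-empty sets that partition the legs, and $a_j$ labels the mass of the
line entering $X_j$. We put $q_1=q$, $q_{j+1}=q_j+P_{X_j}$, $D_j=D_{a_j}(q_j)$ and $|c|=k$.
Rings with $k=2,3,4,5$ are bubbles, triangles, boxes and pentagons.
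\end{definition}

In the ordered case the corners are strings of consecutive legs. A {\em splitting} $X=Y|Z$ is
an ordered partition into two non-empty sets, or into an initial and a final string. Nothing
else distinguishes the two cases.

We say that $c'$ {\em refines} $c$, and write $c'>c$, if $c$ is obtained from $c'$ by deleting
lines and merging the corners that they separated. The deleted denominators are called
{\em extra}, and their product is $D_{c'/c}$. A sum over $c'>c$ counts each way of deleting
lines once.

A one-loop diagram is a ring with trees attached. Up to a constant factor, the sum of all
diagrams is therefore
\begin{equation}\label{Gamma}
\Gamma=\sum_c\int d^dq\;
\frac{\str\bigl[\Pi_{a_1}M_{X_1}(q_1)\cdots\Pi_{a_k}M_{X_k}(q_k)\bigr]}{D_1\cdots D_k}.
\end{equation}
The tree at a corner is the matrix defined by
\begin{equation}\label{T}
T_X(q)=M_X(q)+\sum_{X=Y|Z}\sum_a\frac{T_Y(q)\,\Pi_a\,M_Z(q+P_Y)}{D_a(q+P_Y)} .
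\end{equation}
It depends on $\mu^2$ through the denominators. It is a sum of {\em chains}, each a product of
$j$ matrices $M$ over $j-1$ denominators. A {\em direct evaluation} of $T_X$ at one point,
by Eq.~(\ref{T}), costs $O(3^{|X|})$ operations, or $O(|X|^2)$ in the ordered case.

In the coordinates $(q,w)\in\C^5$, with $w=q^2+\mu^2$, all denominators are affine functions
and $\mu^2=w-q^2$ is quadratic. A shift of $q$ is an affine change of these coordinates that
preserves $\mu^2$. So any line of a ring may be taken as the first.

\begin{definition}
The cut space of $c$ is $L_c=\{D_1=\dots=D_k=0\}\subset\C^5$. Its subset $\mu^2=0$ is $Q_c$.
The cut of the amplitude is the function on $L_c$
\[
F_c=\str\bigl[\Pi_{a_1}T_{X_1}(q_1)\cdots\Pi_{a_k}T_{X_k}(q_k)\bigr].
\]
\end{definition}

\subsection{Regular points}\label{regular}

\begin{definition}
A phase-space point is regular if it is not on a Landau singularity of the scalar integrals
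with at most five lines, and the following quantities are non-zero:
\begin{enumerate}
\item $P_Y^2$ and $P_Y^2+m_a^2$, for $2\le|Y|\le n-2$;
\item the Gram determinant of $P_{X_1},\dots,P_{X_{k-1}}$, for rings with $k=3,4,5$;
\item the determinant of ${\cal C}_{ij}=(q_i-q_j)^2+m_{a_i}^2+m_{a_j}^2$, for rings with
$k=4,5,6$.
\end{enumerate}
\end{definition}

Massless legs and lines, light-like bubbles and infrared-singular triangles are all allowed.

\begin{lemma}\label{ae}
Almost every point of a process $2\to n-2$ is regular.
\end{lemma}

\begin{proof}
The Landau singularities have measure zero. The other conditions concern polynomials that are
homogeneous in momenta and masses. The phase space, with the collision energy left free, is a
connected real-analytic manifold. So it suffices to show that each polynomial is non-zero
somewhere. By taking the high-energy limit we may set all masses to zero.

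The complex massless phase space is irreducible, being parametrized by spinors with
$\sum\lambda_i\tilde\lambda_i=0$, and the real one is Zariski dense in it. We may therefore use
complex momenta. Make the legs of each corner collinear, so that the corner momenta form an
arbitrary massless $k$-point configuration.

For $k=4$ and $5$, $\det{\cal C}$ is then $s^2t^2$ and $2s_{12}s_{23}s_{34}s_{45}s_{51}$, up to
sign. For $k=6$ it is a non-zero multiple of $(1-u_1-u_2-u_3)^2-4u_1u_2u_3$, where the $u_i$
are the three independent cross ratios of the hexagon. None of these vanishes identically, nor
do the Gram determinants for $k=4,5$. For $P_Y^2$ and for $k=3$, first refine the ring to a
box.
\end{proof}

From now on the point is regular.

\begin{lemma}\label{geometry}
\begin{enumerate}
\item[(a)] For $k\le5$, $L_c$ is an affine space of dimension $5-k$, parametrized by $q$. For
$k=6$, the $D_j$ are a basis of the affine functions on $\C^5$.
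\item[(b)] For a pentagon, $Q_c$ is empty, and no non-zero vector is orthogonal to all corner
momenta.
\item[(c)] For a box, $Q_c$ consists of two distinct points, and no non-zero null vector is
orthogonal to all corner momenta.
\item[(d)] For a triangle, $L_c=\{q=V+xe_++ye_-\}$ with $e_\pm^2=0$ and $\mu^2=\rho-xy$. Every
extra denominator has the form $d_0+d_+x+d_-y$ with $d_\pm\ne0$.
\item[(e)] For $k\le4$, $Q_c$ lies in no hyperplane of $L_c$, and no extra denominator vanishes
on a whole component of $Q_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $r_j=q_j-q_1$ we have $D_j=w+2q\cdot r_j+r_j^2+m_{a_j}^2$. For $k\le5$ the linear
parts are independent by the Gram conditions. The entry ${\cal C}_{ij}$ is a fixed bilinear
form in the coefficients of $D_i$ and $D_j$. So $\det{\cal C}\ne0$ makes six denominators
independent.

(b) On $L_c$ one has ${\cal C}_{ij}=-2(\mu^2+q_i\cdot q_j)$. If $\mu^2=0$, this is proportional
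to the Gram matrix of five four-vectors, which is singular. The second statement is the Gram
condition.

(c) The direction $\nu$ orthogonal to the corner momenta is not null, by the Gram condition.
Write $q=V+\alpha\nu$ with $V\cdot\nu=0$, so that $\mu^2=\rho-\alpha^2\nu^2$. At $\alpha=0$ the
four $q_j$ lie in the three-dimensional space $\nu^\perp$. Hence $\rho=0$ would make ${\cal C}$
singular.

(d) The plane orthogonal to the corner momenta is non-degenerate. Take a null basis with
$2e_+\cdot e_-=1$, and take $V$ orthogonal to it. If $d_\pm=0$, then $e_\pm$ is orthogonal to
the corner momenta of a box, contrary to (c).

(e) For $k=4$ use (b) and (c). For $k\le3$ the quadratic part of $\mu^2$ on $L_c$ has rank at
least two. So $\mu^2$ is not the square of an affine function, and its zero set spans $L_c$.
An extra denominator cuts $Q_c$ in some $Q_{c'}$, whose dimension is smaller by one.
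\end{proof}

\subsection{Reduction to the functions $A_0,B_0,C_0,D_0$}

For each ring with $k\le4$, fix an affine projection $\pi_c$ of $\C^5$ onto $L_c$ that depends
on $q$ only. A polynomial on $L_c$ is extended to $\C^5$ by composing it with $\pi_c$.

\begin{lemma}\label{reduction}
There are polynomials $\Delta_c$ on $L_c$ of degree at most $|c|$, for $|c|\le4$, and
constants $E_c$, for $|c|=5$, such that
\begin{equation}\label{red}
\Gamma=\sum_{|c|\le4}\int d^dq\,\frac{\Delta_c}{D_1\cdots D_k}+O(\varepsilon),
\end{equation}
and, on $L_c$,
\begin{equation}\label{G}
G_c\equiv F_c-\sum_{c'>c,\ |c'|\le4}\frac{\Delta_{c'}}{D_{c'/c}}
=\Delta_c+\mu^2\sum_{c'>c,\ |c'|=5}\frac{E_{c'}}{D_{c'/c}} .
\end{equation}
\end{lemma}

\begin{proof}
Each term of Eq.~(\ref{Gamma}) is a fraction with $k$ denominators and a numerator ${\cal N}$
of degree at most $k$ in $(q,w)$. We reduce any such fraction as follows.

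If $k\ge6$, Lemma~\ref{geometry}(a) gives ${\cal N}=\sum_jD_j{\cal N}_j$ with
$\deg{\cal N}_j\le k-1$. If $k\le5$, the $D_j$ are part of an affine coordinate system, so the
same representation holds for any ${\cal N}$ that vanishes on $L_c$. For $k=5$ we reach this
case by subtracting a multiple of $\mu^2$, which Lemma~\ref{geometry}(b) allows. For $k\le4$
we subtract ${\cal N}\circ\pi_c$.

By induction the integrand of each ring is a constant plus a sum over subsets $K$ of at most
five of its lines. The numerator belonging to $K$ is a multiple of $\mu^2$ if $|K|=5$. It is a
polynomial of degree at most $|K|$ on the cut space otherwise. Define $\Delta_c$ and $E_c$ by
adding these numerators over all rings and all subsets $K$ that form the ring $c$.

The constant integrates to zero. A pentagon with numerator $\mu^2$ is proportional to
$\varepsilon$ times the scalar pentagon in $d+2$ dimensions, which is finite~\cite{BDK}. This
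proves Eq.~(\ref{red}).

Now multiply the decomposition of one ring by the denominators in $K$ and restrict it to their
common zeros. Only subsets containing $K$ survive. Sum over all rings and subsets that form
$c$. The left side becomes $F_c$, by Eq.~(\ref{T}), and we obtain Eq.~(\ref{G}).
\end{proof}

Each integral in Eq.~(\ref{red}) has at most four lines and rank at most four. It reduces in
$O(1)$ operations to scalar functions and rational terms. For three and four lines this
reduction divides only by Gram determinants; for two lines explicit formulae hold for every
external momentum~\cite{PV,DD}.

The constants $E_c$ are never needed. On $Q_c$ we have $G_c=\Delta_c$. On a generic ray
$q=V+v/z$ in $L_c$, with $z\to0$, the last term of Eq.~(\ref{G}) is $O(z^{3-k})$, hence
$O(1/z)$. So the coefficients of $z^{-j}$ with $j\ge2$, on a bounded number of rays, give the
homogeneous parts of $\Delta_c$ of degree $\ge2$. By Lemma~\ref{geometry}(e), $6-k$ points of
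$Q_c$ then give its affine part. It follows that all $\Delta_c$ can be found, in the order
$k=4,3,2,1$, from
\begin{equation}\label{need}
F_c\ \text{at $O(1)$ points of $Q_c$},\qquad
z^kF_c \bmod z^3\ \text{on $O(1)$ rays of $L_c$}.
\end{equation}

\section{Building blocks and their storing}

\subsection{What is stored}

The line $L_c$ of a box has one {\em end}, $\alpha\to\infty$. The conic $Q_c$ of a triangle has
two ends: $x\to\infty$ with $y=\rho/x$, and $y\to\infty$ with $x=\rho/y$. Let $\alpha$ denote
the growing coordinate in each case. By Lemma~\ref{geometry}(b,d) all extra denominators grow
linearly on an end. Since $M$ is affine, the tree at any corner $A$ behaves as
\[
T_A=\tau_0\,\alpha+\tau_1+\tau_2/\alpha+O(\alpha^{-2}).
\]
We call $(\tau_0,\tau_1,\tau_2)$ the {\em germ} of $T_A$ on this end.

Suppose a point of the end has $\alpha=u(z)/z$, where $u$ is a power series with $u(0)\ne0$.
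At this point
\begin{equation}\label{germ}
zT_A=\tau_0\,u+z\,\tau_1+z^2\tau_2/u\pmod{z^3}.
\end{equation}
The relation is triangular. So the germ and $zT_A\bmod z^3$ determine each other in $O(1)$
operations.

\begin{definition}
The building blocks of a corner $A$ are:
\begin{enumerate}
\item[\rm(B1)] for each triangle with this corner, the germs of $T_A$ on the two ends of $Q_c$;
\item[\rm(B2)] for each box with this corner, the values of $T_A$ at the two points of $Q_c$;
\item[\rm(B3)] for each box with this corner, the germ of $T_A$ on the end of $L_c$.
\end{enumerate}
\end{definition}

\subsection{The simplest corners and the general step}

If $|A|=1$, then $T_A=M_A$ and every block costs $O(1)$. We proceed by induction on $|A|$, for
$2\le|A|\le n-2$. At each step we restrict $T_A$ to a curve $\gamma(t)$ in the cut space of a
ring $c$ with corner $A$.

Some of the curves depend on the formal parameter $z$. For these we put $h=z$ and work with
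power series in $z$, of which three terms are kept. For the others we put $h=1$.

Call two extra denominators {\em compatible} if they are different lines of one ring refining
$c$. Two denominators of one chain are compatible. So are two that split different corners.
Each of our curves has the following property.

\begin{quote}
(H) Every extra denominator $hD(\gamma(t))$ has simple zeros in $t$, and two compatible ones
have no common zero. If $h=z$, both statements hold modulo $z$, and $hD$ is a polynomial in
$t$ with invertible leading coefficient.
\end{quote}

\begin{lemma}\label{step}
Under (H),
\begin{equation}\label{poles}
hT_A(\gamma(t))=p(t)+\sum_j\frac{R_j}{t-t_j},\qquad
R_j=\left.\frac{hT_Y(q)\;\Pi_a\;hT_Z(q+P_Y)}{\partial_t\,hD_a(q+P_Y)}\right|_{q=\gamma(t_j)} .
\end{equation}
The sum runs over splittings $A=Y|Z$, masses $a$, and zeros $t_j$ of $D_a(\gamma(t)+P_Y)$. The
function $p$ has poles only where $\gamma(t)$ is infinite.
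\end{lemma}

\begin{proof}
A chain multiplied by $h$ has $j$ factors $hM$ over $j-1$ compatible factors $hD$. If $h=z$,
the simple zeros modulo $z$ lift to power series, and the differences of zeros within a chain
are invertible. So in both cases each chain has an ordinary partial fraction expansion with
simple poles. The chains containing $D_a(q+P_Y)$ add up to $T_Y\Pi_aT_Z/D_a$, which gives
$R_j$. Zeros of incompatible denominators may coincide. This does no harm, because the
expansion is made chain by chain.
\end{proof}

The point $\gamma(t_j)$ lies on the cut space of the ring obtained from $c$ by the splitting
$A=Y|Z$. We shall see that the two factors in $R_j$ are stored blocks of that ring. The points
at which we want $T_A$ come from splitting the {\em other} corners of $c$. They lie on the same
curve, and by (H) their differences from the $t_j$ are invertible. They can all be treated at
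once by the following known fact~\cite{fast}.

\begin{lemma}\label{cauchy}
Over $\C$ or $\C[z]/(z^3)$, let at most $N$ pairs $(R_j,t_j)$ and at most $N$ points $s_i$ be
given, with all $s_i-t_j$ invertible. Then all the sums $\sum_jR_j/(s_i-t_j)$ can be found in
$O(N\log^2N)$ operations.
\end{lemma}

\begin{proof}
Add the fractions along a binary tree, multiplying polynomials by the fast Fourier transform.
Evaluate the resulting numerator and denominator at the $s_i$ by taking remainders along the
tree of products of the $t-s_i$. Each of the $O(\log N)$ levels costs $O(N\log N)$. All
divisors are monic, and the final denominators are invertible.
\end{proof}

\subsection{Blocks (B1), from a curve on a bubble}

Take a bubble with corners $A$ and $\bar A$, the complement of $A$. Since $P_A^2\ne0$, its cut
space is $q=V+\xi$ with $V$ parallel to $P_A$ and $\xi\cdot P_A=0$. On it $\mu^2=\rho_0-\xi^2$,
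with $\rho_0$ constant. Choose a generic basis of $P_A^\perp$ such that
$(\xi_0f_0+\xi_1f_1+\xi_2f_2)^2=\xi_0\xi_2-\xi_1^2$, and put
\begin{equation}\label{curve1}
\gamma(t)=V+\frac{f(t)}{z}+\rho_0\,z\,f_2,\qquad f(t)=f_0+tf_1+t^2f_2 .
\end{equation}
On this curve $\xi^2=\rho_0$, so $\mu^2=0$. The vector $f(t)$ runs once through all null
directions in $P_A^\perp$ except $f_2$.

An extra line of momentum $q+r$ has $zD=2r\cdot f(t)+O(z)$. This is quadratic in $t$, and
$r\cdot f_2\ne0$ by the generic choice. Its zeros modulo $z$ are the two distinct directions
$e_\pm$ of the corresponding triangle. A common zero of two compatible denominators would be a
null vector orthogonal to the corner momenta of a box, contrary to Lemma~\ref{geometry}(c).
Thus (H) holds.

At each zero, $\gamma$ lies on the conic of that triangle, with one coordinate of order $1/z$
exactly. It is therefore a point of the kind used in Eq.~(\ref{germ}), and the two zeros lie on
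the two ends. Hence the residues $R_j$ follow from the blocks (B1) of the smaller corners $Y$
and $Z$ of the triangles $(Y,Z,\bar A)$.

Each $zM$ has degree at most two in $t$, and each $zD$ has degree exactly two. So $p$ is a
polynomial of degree at most two. We fix it by three direct evaluations of $zT_A\bmod z^3$ at
generic $t\in\C$.

Every triangle with corner $A$ arises from such a bubble by a splitting of $\bar A$. We
evaluate Eq.~(\ref{poles}) at the zeros of all these denominators by Lemma~\ref{cauchy}, and
convert the results by Eq.~(\ref{germ}). This gives all blocks (B1) of $A$.

\subsection{Blocks (B2), from the conic of a triangle}

Take a triangle with corner $A$, in the coordinates of Lemma~\ref{geometry}(d). Its two germs
$\tau^\pm$ are now known. If $\rho\ne0$, put
\begin{equation}\label{curve2}
\gamma(t)=V+te_++\frac{\rho}{t}\,e_- .
\end{equation}
An extra denominator $d_0+d_+t+d_-\rho/t$ vanishes at the two distinct points of $Q_{c'}$,
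where $c'$ is the corresponding box. So its zeros are simple. Two compatible denominators have
no common zero, by Lemma~\ref{geometry}(b). Thus (H) holds, and the residues follow from the
blocks (B2) of smaller corners.

The function $T_A$ has at most simple poles at $t=\infty$ and $t=0$. The sum over $j$ in
Eq.~(\ref{poles}) vanishes at the first point and is finite at the second. Hence
\[
p(t)=\tau_0^+\,t+\tau_1^++\tau_0^-\,\rho/t .
\]

If $\rho=0$, the conic is the pair of lines $\gamma(t)=V+te_\pm$, and we treat each separately.
An extra denominator has one simple zero on each line, and (H) holds as before. Now
$p(t)=\tau_0^\pm t+\tau_1^\pm$.

Every box with corner $A$ arises from a triangle with corner $A$ by splitting another corner.
So Lemma~\ref{cauchy} gives all blocks (B2) of $A$.

\subsection{Blocks (B3), from a distant line on a triangle}

For the same triangle put
\begin{equation}\label{curve3}
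\gamma(t)=V+\frac{te_++(1-t)e_-}{z},\qquad zD=d_+t+d_-(1-t)+zd_0 .
\end{equation}
A generic rescaling $e_\pm\to\lambda^{\pm1}e_\pm$ makes $d_+\ne d_-$ for all extra
denominators. A common zero modulo $z$ of two compatible ones would be a non-zero vector
orthogonal to the corner momenta of a pentagon. Lemma~\ref{geometry}(b) excludes this, so (H)
holds.

The zero of $zD$ is a point on the line of the corresponding box, with $\alpha$ of order $1/z$
exactly. By Eq.~(\ref{germ}), the residues follow from the blocks (B3) of smaller corners.

Here $p$ has degree at most one. The curve meets the conic $Q_c$ where $t(1-t)=\rho z^2$. The
two solutions equal $1$ and $0$ modulo $z$, and one lies on each end. At these points
$zD\equiv d_\pm\ne0$ modulo $z$, and $zT_A$ is known from the blocks (B1) of $A$. These two
values fix $p$.

Lemma~\ref{cauchy} and Eq.~(\ref{germ}) now give all blocks (B3) of $A$. This completes the
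induction.

\subsection{From the blocks to the cuts}

It remains to supply the data~(\ref{need}).
\begin{itemize}
\item For a box, multiply the blocks (B2) or (B3) of its four corners.
\item For a triangle, evaluate the representations~(\ref{poles}) of its three corners at a few
generic $t\in\C$. The conic gives the points of $Q_c$, and the curve~(\ref{curve3}) gives the
rays.
\item For rings with one or two lines, use direct evaluation at generic points and on generic
rays. This covers light-like bubbles as well.
\end{itemize}
Thus no direct evaluation is ever made for a triangle or a box, and no pentagon is visited.

\section{Status of the method}

\subsection{Operation count: proof of Theorem~\ref{main}}

Put $B=4^n$ for the full amplitude and $B=n^4$ for an ordered one. There are $O(B)$ rings with
at most four lines. The work divides into five parts.
\begin{enumerate}
\item {\bf Trees.} The currents $J_Y$ and the matrices $M_X$ cost $O(B)$ by the recursion of
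Ref.~\cite{BG}. So do the trees with one $R_2$ or counterterm vertex.

\item {\bf Direct evaluations.} There are $O(1)$ of them for each ring with one or two lines.
They cost $O(\sum_A3^{|A|})=O(4^n)$ in total, or $O(n^2\cdot n^2)$ in the ordered case.

\item {\bf Curves.} Let $N_c$ be two plus the number of rings that refine a bubble or triangle
$c$ by one line. Each corner of $c$ needs $O(1)$ curves, each with $O(N_c)$ poles and
evaluation points. One zero, residue or conversion costs $O(1)$. By Lemma~\ref{cauchy} the
cost for $c$ is $O(N_c\log^2N_c)$. A box refines four triangles and a triangle refines three
bubbles, so $\sum_cN_c=O(B)$. The total is $O(B\log^2B)$.

\item {\bf Subtractions.} Each $\Delta_{c'}$ enters Eq.~(\ref{G}) for at most 14 rings $c$, at
$O(1)$ points and rays for each. Each linear system has bounded size. The total is $O(B)$.

\item {\bf Integrals.} Eq.~(\ref{red}) needs $O(B)$ operations and $O(B)$ scalar functions.
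\end{enumerate}
The sum is $O(B\log^2B)$, that is, $O(n^24^n)$ or $O(n^4\log^2n)$. The storage is $O(B)$
numbers. \hfill$\Box$

\medskip
If the pole sums are done term by term, without Lemma~\ref{cauchy}, the same recursion costs
$O(5^n)$ or $O(n^5)$.

\subsection{The base 4 is optimal}\label{lower}

Let $S(n,4)$ be the number of partitions of $n$ legs into four non-empty sets. Each partition
has three cyclic orders up to reflection.

\begin{proposition}
Consider the amplitude of $n$ Higgs bosons, with $M_H$ and the vacuum value $v$ fixed. At
almost every phase-space point, and for all but finitely many values of $m_t$, all
$3S(n,4)\sim4^n/8$ scalar boxes with four top-quark lines have non-zero coefficients.
\end{proposition}

\begin{proof}
The coefficient is proportional to the mean of $F_c$ over the two points of $Q_c$~\cite{BCF}.
It is a rational function of $m_t$, so it suffices to find a non-zero term in its expansion at
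$m_t=0$.

No vertex joins Higgs bosons to exactly one other field. So every $J_X$ is a Higgs current,
and it couples to the loop with strength $m_t/v$. Zero is one of the masses $m_a$. Hence, by
Lemma~\ref{geometry}(b,c), the two points have finite limits as $m_t\to0$, and no extra
denominator vanishes there. The leading term has one vertex per corner:
\[
F_c={\rm const}\cdot m_t^4\;J_{X_1}J_{X_2}J_{X_3}J_{X_4}\;
{\rm Tr}\,(\sla q_1\sla q_2\sla q_3\sla q_4)+O(m_t^5).
\]
Write $P_j=P_{X_j}$. With $q_j^2=0$ the trace equals
\[
P_1^2P_3^2+P_2^2P_4^2-(P_1+P_2)^2(P_2+P_3)^2
\]
at both points and for both orientations of the ring. It is non-zero almost everywhere, by the
argument of Lemma~\ref{ae}.

The current $J_X$ is a rational function on the product of the complex mass shells of the legs
in $X$. When all their momenta are equal, its modulus is $|X|!/(2v)^{|X|-1}$~\cite{Brown}, so
it is not identically zero. At least three legs lie outside $X$, so the momenta in $X$ range
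over an open subset of the real mass shells. Hence $J_X\ne0$ almost everywhere.
\end{proof}

Any algorithm that lists the coefficients of the scalar functions therefore needs $\Omega(4^n)$
steps. Within this class, Theorem~\ref{main} is optimal up to the factor $n^2$.

\subsection{What is not claimed}

\begin{enumerate}
\item The lower bound concerns the decomposition into scalar functions. It does not apply to
approximate numerical integration over the loop momentum, or to special amplitudes with closed
formulae.
\item The bounds are for one assignment of helicities and colours, and for the
't~Hooft--Feynman gauge. The check of $R_\xi$ gauge independence available in
Ref.~\cite{calcphep} is not part of the method.
\item The count is in exact arithmetic. The algorithm has not been implemented, and we make no
statement about rounding errors or about the multiplicity at which it overtakes existing codes.
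Numerical versions of Lemma~\ref{cauchy} are studied in Ref.~\cite{Pan}.
\end{enumerate}

\section{Conclusion}

Three kinds of stored trees, (B1)--(B3), form a closed system for every one-loop SM process.
Each block is obtained from blocks with fewer legs, together with a few direct evaluations on
bubbles. The complete amplitude then costs $O(n^24^n)$ operations, against
$5^n{\rm poly}(n)$ for the best combination of earlier ingredients known to us. An ordered
gluon amplitude costs $O(n^4\log^2n)$, against $n^6$.

The next tasks are a numerically stable implementation and the search for a similar closed
system at two loops, the second direction named in Ref.~\cite{calcphep}.

\end{document}
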